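\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\DD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Mbar}{\overline{\mathrm M}_{0,n}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\PHom}{\mathcal{P}\mathrm{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
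\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Conformal blocks divisors and Horn type inequalities]{Conformal blocks divisors, saturation and Horn type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the first Chern class of a bundle of $\fsl_r$ conformal blocks on $\Mbar$ is non-zero. This answers, in type A, a question of Belkale, Gibney and Mukhopadhyay. The answer is a system of strict inequalities of Horn type. We also show that non-vanishing is unaffected by scaling the weights and the level.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Question 1.1]{BGM2}, Belkale, Gibney and Mukhopadhyay asked for necessary and sufficient conditions under which a conformal blocks divisor on $\Mbar$ is non-zero. In type A, the corresponding question for the \emph{rank} of the bundle is answered by Belkale's quantum Horn and saturation theorems \cite{B2}. The class of the divisor is given by a formula of Fakhruddin \cite{Fa}, but its vanishing is hard to read off from that formula. The divisor is known to vanish above the critical and theta levels \cite{BGM1}, and it sometimes vanishes below both. The question was answered in \cite{BGM2} for $\fsl_2$ and, under further hypotheses, when the level equals both the critical and the theta level. Sufficient conditions for non-vanishing are given in \cite{BGM2} and \cite{CG}. In this paper, we answer the question for $\fsl_r$, with arbitrary weights and level.

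Fix $r\ge2$ and $n\ge4$. Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be an $n$-tuple of dominant weights of $\fsl_r$, written as partitions $\lambda_{j,1}\ge\dots\ge\lambda_{j,r}=0$, and let $\ell\ge1$ satisfy $\lambda_{j,1}\le\ell$ for all $j$. We denote by $\VV(\lambda,\ell)$ the bundle of conformal blocks of level $\ell$ on $\Mbar$ and by $\DD(\lambda,\ell)$ its first Chern class. The bundle is zero unless $r$ divides $|\lambda|=\sum_{j,c}\lambda_{j,c}$. Let $\Pi(r,n)$ be the set of pairs $(\lambda,\ell)$ that satisfy this divisibility condition, and put
$$\Sigma(r,n)=\{(\lambda,\ell)\in\Pi(r,n)\mid \DD(\lambda,\ell)\ne0\}.$$
Our first result describes the shape of this set.

\begin{theorem}\label{thm:sat}
Let $(\lambda,\ell)\in\Pi(r,n)$.
\begin{enumerate}
\item For every integer $N\ge1$,
$$\DD(\lambda,\ell)\ne0\iff\DD(N\lambda,N\ell)\ne0.$$
\item The set $\Sigma(r,n)$ is closed under addition. There are finitely many integral linear forms $f_a$ and $g_b$, depending only on $r$ and $n$, such that $\DD(\lambda,\ell)\neq0$ if and only if $f_a(\lambda,\ell)\ge0$ and $g_b(\lambda,\ell)>0$ for all $a,b$.
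\end{enumerate}
\end{theorem}

In particular, for fixed $\lambda$ the levels with $\DD(\lambda,\ell)\ne0$ form an interval. Part (1) was known when $\VV(\lambda,\ell)$ has rank one \cite[Corollary 2.4]{BGM2}.

To state the criterion, we need some terminology. Fix distinct points $z_1,\dots,z_n\in\CC\subset\PP^1$. A \emph{parabolic bundle} is a vector bundle $E$ on $\PP^1$ with flags
$$0=E_{j,0}\subseteq E_{j,1}\subseteq\dots\subseteq E_{j,r}=E|_{z_j},\qquad 1\le j\le n.$$
Its \emph{type} is $\gamma=(\lambda,\ell,k)$, where $\ell=\rk E$, $k=\ell-\deg E$ and $\lambda_{j,c}=\dim E_{j,r-c}$. Subbundles and quotient bundles carry the induced flags, so types add in exact sequences. For a type $\gamma$ and an integer $p\ge0$, set
$$k^*=\sum_j\lambda_{j,1}-k,\qquad \varepsilon(\gamma)=rk-|\lambda|,$$
$$\kappa_p(\gamma)=\lceil p/2\rceil\,\varepsilon(\gamma)+\begin{cases}k&\text{if $p$ is even,}\\ k^*&\text{if $p$ is odd.}\end{cases}$$

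Now let $(\lambda,\ell)\in\Pi(r,n)$ and $k=|\lambda|/r$. Let $\cS(\lambda,\ell)$ be the set of sequences $(\gamma^0,\dots,\gamma^{2k})$ of types, with zero terms allowed, such that a general parabolic bundle $E$ of type $(\lambda,\ell,k)$ has exactly one filtration by subbundles
$$E=E_0\supseteq E_1\supseteq\dots\supseteq E_{2k+1}=0$$
with $E_p/E_{p+1}$ of type $\gamma^p$ for all $p$. This condition says that a certain Gromov--Witten number of a flag variety equals one (see Remark \ref{rem:GW}).

\begin{theorem}\label{thm:horn}
For $(\lambda,\ell)\in\Pi(r,n)$, the following are equivalent:
\begin{enumerate}
\item $\DD(\lambda,\ell)\ne0$;
\item for every $(\gamma^0,\dots,\gamma^{2k})\in\cS(\lambda,\ell)$,
$$\ell<\sum_{p=0}^{2k}\kappa_p(\gamma^p).$$
\end{enumerate}
\end{theorem}

The sequences with a single non-zero term give $\ell<k$ and $\ell<k^*$. These are the critical level bounds of \cite{BGM1} for $\lambda$ and for its dual, and their average is the theta level bound. Longer sequences account for all remaining cases of vanishing. We note that the inequalities of Theorem \ref{thm:horn} are indexed by a set that depends on $(\lambda,\ell)$. The uniform list in Theorem \ref{thm:sat}(2) comes from a finite generation theorem and is not made explicit. We do not treat the other Lie types.

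Our strategy is to regard conformal blocks as semi-invariants of $n$ flags. We show that $\DD(\lambda,\ell)$ is zero exactly when these semi-invariants vanish to high order along the locus where the $n$ lines of the flags lie in a plane. By rank-level duality, this order is that of a determinant, so it is the dimension of a general space of homomorphisms over $\CC[t]/(t^m)$. We compute it by extending to this ring the dimension counts of Schofield \cite{Sc} and Crawley-Boevey \cite{CB}. The passage from determinants and general homomorphisms to saturation goes back to Derksen and Weyman \cite{DW} for quivers. Belkale \cite{B1,B2} used general homomorphisms of flagged spaces and bundles for the same purpose.

Section \ref{sec:prelim} collects the known results that we use. In Section \ref{sec:order}, we translate the problem into one about homomorphisms. Theorem \ref{thm:sat} is proved in Section \ref{sec:sat} and Theorem \ref{thm:horn} in Section \ref{sec:horn}.

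\textbf{Notations.} We work over $\CC$, and $\fo=\CC[[t]]$. The standard basis of $\CC^r$ is $e_1,\dots,e_r$, and $e$ is the matrix unit with $e(e_2)=e_1$. A vector bundle $E$ on $\PP^1$ is \emph{balanced} if $H^1(E^*\otimes E)=0$. There is one balanced bundle of each rank and degree. A parabolic bundle of a given type is \emph{general} if it is balanced and its flags avoid a suitable countable union of proper closed subsets. The types of its filtrations, and which of these filtrations are unique of their type, then do not depend on the flags.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conformal blocks}
Let $(\lambda,\ell)\in\Pi(r,n)$ and $k=|\lambda|/r$. Let $A(\lambda)$ be the space of polynomial functions $s$ of $n$ matrices of size $r\times r$ such that
$$s(b_1g_1h,\dots,b_ng_nh)=\det(h)^k\prod_{j,c}(b_j)_{cc}^{\lambda_{j,c}}\cdot s(g_1,\dots,g_n)$$
for all $h\in\GL_r$ and all lower triangular $b_j\in\GL_r$. By the Borel--Weil theorem, $A(\lambda)$ is the space of $\SL_r$-invariants in $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}$. Using the Chevalley involution, we identify it with the dual of the space of coinvariants.

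For $s\ne0$, consider the polynomial
$$s\bigl(g_1(1+x_1e),\dots,g_n(1+x_ne)\bigr).$$
Let $\deg s$ be its total degree in $x_1,\dots,x_n$, and let $\deg_zs$ be its degree in $\tau$ after the substitution $x_j=\tau z_j$. Both degrees are additive on products. We have $\deg_zs\le\deg s$, with equality for general $z$. We put $\deg0=\deg_z0=-\infty$.

The bundle $\VV(\lambda,\ell)$ is a quotient of the constant bundle of coinvariants on $\Mbar$ \cite{Fa}. Let $T_z=\sum_jz_je^{(j)}$, where $e^{(j)}$ is $e$ acting on the $j$-th tensor factor. By \cite[Proposition 4.1]{Be} and \cite{FSV}, the dual of the fibre of $\VV(\lambda,\ell)$ at $z$ is
$$V_z(\lambda,\ell)=\{s\in A(\lambda)\mid T_z^{\ell+1}s=0\}=\{s\in A(\lambda)\mid\deg_zs\le\ell\}.$$
The next lemma restates a criterion from \cite[Section 3.1]{BGM2}.

\begin{lemma}\label{lem:fixed}
For any $z$, we have $\DD(\lambda,\ell)\ne0$ if and only if $\deg s>\ell$ for some $s\in V_z(\lambda,\ell)$.
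\end{lemma}

\begin{proof}
The class $\DD(\lambda,\ell)$ is the pullback of an ample class under a morphism from $\Mbar$ to a Grassmannian. So it is zero exactly when the subspace $V_y(\lambda,\ell)\subseteq A(\lambda)$ does not depend on $y$. These subspaces have the same dimension, and their intersection is $\{s\mid\deg s\le\ell\}$.
\end{proof}

\begin{theorem}[\cite{MY}, Theorem 1.1]\label{thm:fg}
The algebra $\bigoplus_{\lambda,\ell}V_z(\lambda,\ell)$ of conformal blocks is finitely generated.
\end{theorem}

\subsection{Parabolic homomorphisms}
For parabolic bundles $E$ and $G$, let $\PHom(E,G)$ be the sheaf of maps that send $E_{j,c}$ into $G_{j,c}$ for all $j,c$. Its Euler characteristic $\chi(E,G)$ is biadditive in the types. Let $J\subseteq\{1,\dots,r\}$. We say that $G$ \emph{has jumps $J$} if it is a trivial bundle and $\dim G_{j,c}=|J\cap[1,c]|$ for all $j,c$. In that case
\begin{equation}\label{eq:chi}
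\chi(E,G)=\sum_{c\in J}\Bigl(\rk E-\deg E-\sum_j\dim E_{j,c-1}\Bigr).
\end{equation}

\subsection{Theta functions}
Let $E$ be a balanced parabolic bundle of type $(\lambda,\ell,k)$ with $rk=|\lambda|$. Since $\chi(E^*)=k\ge0$, we have $h^0(E^*)=k$. Choose a basis $v_{j,1},\dots,v_{j,\ell}$ of $E|_{z_j}$ whose first $\lambda_{j,c}$ vectors span $E_{j,r-c}$ for every $c$. For $g=(g_1,\dots,g_n)$, define
$$\delta(E,g):\Hom(E,\cO^r)\to\CC^{|\lambda|},\qquad f\mapsto\bigl((g_jf(v_{j,b}))_c\bigr)_{j,\,c,\ b\le\lambda_{j,c}}.$$
This is a square matrix, and we put $\theta_E(g)=\det\delta(E,g)$. An invertible $g_j$ defines a flag in $\CC^r$, whose $c$-th member is the common kernel of the first $r-c$ rows of $g_j$. The kernel of $\delta(E,g)$ consists of the maps $E\to\cO^r$ that respect the flags.

The next statement is rank-level duality in genus zero \cite{NT,B2,Ou}; see \cite{B3} for this formulation. We use the identification of conformal blocks with generalized theta functions \cite{Pa}, restricted to the trivial bundle of rank $r$. It is enough to take $E$ balanced, because the stack of parabolic bundles of a given type is irreducible.

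\begin{theorem}\label{thm:span}
The functions $\theta_E$, for $E$ balanced of type $(\lambda,\ell,k)$, belong to $V_z(\lambda,\ell)$ and span it.
\end{theorem}

\section{Divisors from orders of vanishing}\label{sec:order}

Consider the periodic chain of lattices
$$\Lambda_0=\fo^r,\qquad\Lambda_1=\fo e_1+\fo e_2+t\fo^r,\qquad\Lambda_{i+2}=t\Lambda_i,$$
and let $P\subseteq\GL_r(\fo)$ be its stabilizer. Let $F$ be the flag defined by the ordered basis $e_1,e_3,\dots,e_r,e_2$, and let $g^\circ$ be the permutation matrix that defines $F$. We extend scalars in $F$ without changing the notation.

Given $h_1,\dots,h_n\in P$, the flags $h_j^{-1}F$ make $G_i=\cO\otimes\Lambda_i/\Lambda_{i+1}$ a parabolic bundle. It has jumps $\{2,\dots,r-1\}$ if $i$ is even and $\{1,r\}$ if $i$ is odd. By \eqref{eq:chi}, for $E$ of any type $\gamma=(\lambda,\ell,k)$,
\begin{equation}\label{eq:chiG}
\chi(E,G_i)=\begin{cases}\varepsilon(\gamma)-k+k^*&\text{if $i$ is even,}\\ k-k^*&\text{if $i$ is odd.}\end{cases}
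\end{equation}

From now on $(\lambda,\ell)\in\Pi(r,n)$, $k=|\lambda|/r$ and $\gamma=(\lambda,\ell,k)$. Define
$$\mu=k-\max\{\deg s\mid s\in V_z(\lambda,\ell)\},$$
so that $\mu=\infty$ if $V_z(\lambda,\ell)=0$. Lemma \ref{lem:fixed} says that
\begin{equation}\label{eq:mu}
\DD(\lambda,\ell)\ne0\iff\mu<k-\ell.
\end{equation}

\begin{lemma}\label{lem:mult}
For $s\in A(\lambda)$,
$$k-\deg s=\min_{h_1,\dots,h_n\in P}\ord_ts(g^\circ h_1,\dots,g^\circ h_n).$$
\end{lemma}

\begin{proof}
We may assume $s\ne0$. Since $\lambda_{j,r}=0$, the function $s$ does not involve the last rows, and we delete them. Let $Z$ be the smooth irreducible variety of $(r-1)\times r$ matrices of rank $r-1$ with kernel in $\langle e_1,e_2\rangle$. We show that both sides equal the multiplicity of $s$ along $Z^n$. This multiplicity is the least order of $s$ on an arc centred in $Z^n$. It is attained when the centre and the normal direction are general.

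The matrices $bg^\circ h$, with $b$ lower triangular and $h\in\GL_r$ preserving $\langle e_1,e_2\rangle$, give a dense open subset of $Z$. Every arc centred in this subset has the form $bg^\circ h(t)$ with $h(t)\in P$. So the right side is the multiplicity.

Next, let $g$ have columns $g^1,\dots,g^r$, and let $d=\operatorname{diag}(1,t,1,\dots,1)$. Then $g(1+ct^{-1}e)d$ has columns
$$g^1,\quad cg^1+tg^2,\quad g^3,\ \dots,\ g^r.$$
Near its general point, $Z$ is defined by the condition that the second column be a multiple of the first. Hence, for general $g$ and $c$, this arc has a general centre in $Z$ and a general normal direction. On $n$ such arcs, $s$ takes the value $t^ks\bigl((g_j(1+c_jt^{-1}e))_j\bigr)$, which has order $k-\deg s$.
\end{proof}

Fix $m\ge1$ and put $R=\fo/(t^m)$. We will also need to replace $\CC^r$ by $(\CC^r)^{\oplus N}$, for $N\ge1$. When we do so, $\Lambda_i$, $F$ and $G_i$ are replaced by their $N$-fold sums, and $P$ by the stabilizer of the new chain. Put $W=\Lambda_0/t^m\Lambda_0$, and let $P_R$ be the image of $P$ in $\GL(W)$. We identify a lattice between $t^m\Lambda_0=\Lambda_{2m}$ and $\Lambda_0$ with its image in $W$.

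Fix a balanced parabolic bundle $E$ of type $\gamma$, and let
$$X=\prod_{j=1}^n\bigl(\GL_R(E|_{z_j}\otimes R)\times P_R\bigr).$$
We identify linear maps $E\to\cO\otimes W$ with $R$-linear maps $E\otimes R\to\cO\otimes W$. For $x=(u_j,h_j)_j\in X$, let $\cH_x$ be the sheaf of such maps $f$ for which $h_jf(z_j)u_j^{-1}$ sends $E_{j,c}$ into $F_c$ for all $j,c$. Define
$$\hom_m(\gamma,N)=\min_{x\in X}h^0(\cH_x).$$
The minimum is attained on a dense open subset of $X$.

\begin{lemma}\label{lem:hom}
We have $\min(\mu,m)\le\hom_m(\gamma,1)\le\mu$. Consequently, if $m\ge k$, then
$$\DD(\lambda,\ell)\ne0\iff\hom_m(\gamma,1)<k-\ell.$$
\end{lemma}

\begin{proof}
Lift $x$ to elements $u_j$, $h_j$ defined over $\fo$. Let $\delta_x$ be the matrix $\delta(E,(g^\circ h_j)_j)$, formed with the bases $u_j^{-1}v_{j,b}$. The function $\theta_E$ depends polynomially on the vectors $v_{j,b}$, and it lies in $V_z(\lambda,\ell)$ whenever they form bases. So for vectors defined over $\fo$ it lies in $V_z(\lambda,\ell)\otimes\fo$, and Lemma \ref{lem:mult} gives $\ord_t\det\delta_x\ge\mu$. By Theorem \ref{thm:span} and Lemma \ref{lem:mult}, equality holds for some choice.

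The space $H^0(\cH_x)$ is the kernel of $\delta_x$ modulo $t^m$. If the elementary divisors of $\delta_x$ are $t^{a_i}$, with $a_i=\infty$ allowed, then this kernel has dimension $\sum_i\min(a_i,m)$. This number lies between $\min(\sum_i a_i,m)$ and $\sum_i a_i$. The first claim follows, and the second is then a consequence of \eqref{eq:mu}.
\end{proof}

\section{Saturation}\label{sec:sat}

In this section, we show that $\hom_m$ is homogeneous in each of its arguments. We do this by dividing the pairs $(x,\phi)$ with $\phi\in H^0(\cH_x)$ into smooth families whose dimensions are Euler characteristics.

We begin with a normal form, valid over any extension field of $\CC$. Let $U$ be a vector space of dimension $\ell$ and let $\phi:U\otimes R\to W$ be $R$-linear. A periodic lattice chain and one further lattice can be diagonalized simultaneously. Hence there are a basis $v_1,\dots,v_\ell$ of $U\otimes R$ and a basis of $\Lambda_0$ adapted to $\Lambda_\bullet$ such that the non-zero $\phi(v_b)$ are powers of $t$ times distinct basis vectors.

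Let $i_b$ be the largest $i\le2m$ with $\phi(v_b)\in\Lambda_i$. The multiset of the $i_b$ determines the orbit of $\phi$ under $\GL_R(U\otimes R)\times P_R$. This multiset is in turn determined by the dimensions of the submodules $\Ima\phi+\Lambda_i$. The tangent space to the orbit at $\phi$ is
\begin{equation}\label{eq:tangent}
\{f\mid f(v_b)\in\Lambda_{i_b}+\Ima\phi\text{ for all }b\}.
\end{equation}

Next we resolve the orbit closures. Fix integers $a_1,\dots,a_{2m}$, and let $Y$ be the variety of chains of lattices $I_1,\dots,I_{2m}$ with
$$tI_{i-2}\subseteq I_i\subseteq I_{i-1},\qquad\dim\Lambda_0/I_i=a_i.$$
Here $I_0=\Lambda_0$ and $tI_{-1}=\Lambda_1$. By induction, $I_i\supseteq\Lambda_i$, and $I_{i-1}/tI_{i-2}$ is a vector space killed by $t$. So $Y$ is a tower of Grassmann bundles, and it is smooth and projective.

Let $\cY\to\PP^1$ be the smooth family whose fibre over $y$ consists of the pairs $(I_\bullet,\phi)$ with $I_\bullet\in Y$ and $\phi:E|_y\to I_{2m}\subseteq W$ linear. Let $\cY^\circ$ be the open subset on which $I_i=\Ima\phi+\Lambda_i$ for all $i$, the image being that of $E|_y\otimes R$. By the normal form, $(I_\bullet,\phi)\mapsto\phi$ identifies each non-empty fibre of $\cY^\circ$ with a single orbit.

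Fix also integers $b_{j,i,c}$, and let $Z_j\subseteq\cY|_{z_j}$ be defined by the conditions
$$\dim(I_i\cap F_c)=b_{j,i,c},\qquad\phi(E_{j,c})\subseteq F_c\qquad\text{for all }i,c,$$
where the intersections are taken in $W$. Then $Z_j$ is smooth. Indeed, the conditions on $I_1,\dots,I_{i-1}$ fix the dimensions of the flag that $F$ induces on $I_{i-1}/tI_{i-2}$. The condition on $I_i$ then selects one orbit of the stabilizer of that flag in the Grassmannian. Finally, the conditions on $\phi$ are linear and of constant rank.

Let $\cJ$ be the disjoint union, over all choices of the $a_i$ and $b_{j,i,c}$, of the schemes of pairs $(x,\sigma)$ such that
\begin{itemize}
\item $x=(x_j)_j\in X$, and $\sigma=(I_\bullet,\phi)$ is a section of $\cY$ that meets $\cY^\circ$;
\item $x_j\sigma(z_j)\in Z_j$ for all $j$.
\end{itemize}
This scheme has countably many components. The map $(x,\sigma)\mapsto(x,\phi)$ is a bijection from $\cJ$ onto the set of pairs with $\phi\in H^0(\cH_x)$. To see this, note that $\phi$ determines $I_\bullet$ at the generic point of $\PP^1$. The chain extends uniquely to $\PP^1$ because $Y$ is projective, and its values at the $z_j$ determine the $b_{j,i,c}$.

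For $(x,\sigma)\in\cJ$, put $T=\sigma^*T_{\cY/\PP^1}$. Let $T_\sigma\subseteq T$ be the subsheaf of sections whose value at each $z_j$ is tangent to $x_j^{-1}Z_j$.

\begin{lemma}\label{lem:smooth}
At $(x,\sigma)$, the scheme $\cJ$ is smooth of dimension $\dim X+\chi(T_\sigma)$. The differential of $\cJ\to X$ has cokernel $H^1(T_\sigma)$.
\end{lemma}

\begin{proof}
Let $\fg=(E^*\otimes E\otimes R)\oplus(\cO\otimes\Lie P_R)$. The infinitesimal action $\fg\to T$ is generically surjective, since $\sigma$ meets $\cY^\circ$. A generically surjective map of coherent sheaves on a curve is surjective on $H^1$. As $E$ is balanced, $H^1(\fg)=0$, and therefore $H^1(T)=0$. So the scheme of sections of $\cY$ is smooth at $\sigma$, of dimension $\chi(T)$.

Let $D=z_1+\dots+z_n$. The sum of the normal spaces to the $x_j^{-1}Z_j$ is $T/T_\sigma$, and there is an exact sequence
$$H^0(T)\to T/T_\sigma\to H^1(T_\sigma)\to0.$$
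The tangent space to $X$ is $\fg|_D$. The composite $\fg|_D\to T/T_\sigma\to H^1(T_\sigma)$ coincides with
$$\fg|_D\to H^1(\fg(-D))\to H^1(T_\sigma).$$
The first arrow is onto because $H^1(\fg)=0$. The second is onto because $\fg(-D)\to T_\sigma$ is generically surjective. Hence the map $(x,\sigma)\mapsto(x_j\sigma(z_j))_j$ is transverse to $\prod_jZ_j$, and both claims follow.
\end{proof}

\begin{lemma}\label{lem:general}
Any countable intersection of dense open subsets of $X$ contains a point $x$ for which there is $(x,\sigma)\in\cJ$ with
$$\chi(T_\sigma)=h^0(\cH_x)=\hom_m(\gamma,N).$$
\end{lemma}

\begin{proof}
Over a dense open subset of $X$, the spaces $H^0(\cH_x)$ form a vector bundle of rank $\hom_m(\gamma,N)$. Since $\CC$ is uncountable, some component of $\cJ$ maps dominantly to the total space of this bundle. The map is injective, so the component has dimension $\dim X+\hom_m(\gamma,N)$. It also dominates $X$. Now apply Lemma \ref{lem:smooth}.
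\end{proof}

\begin{proposition}\label{prop:homog}
For every $N\ge1$,
$$\hom_m(N\gamma,1)=\hom_m(\gamma,N)=N\hom_m(\gamma,1).$$
\end{proposition}

\begin{proof}
Put $H=\hom_m(\gamma,1)$. Taking direct sums, we get
$$\hom_m(N\gamma,N)\le N\hom_m(N\gamma,1)\le N^2H,$$
and likewise with $\hom_m(\gamma,N)$ in the middle. So it is enough to show that $\hom_m(N\gamma,N)\ge N^2H$.

Choose $(x,\sigma)$ as in Lemma \ref{lem:general} for the pair $(\gamma,1)$. Its $N$-fold direct sum is a point $(x',\sigma')$ of the scheme $\cJ'\to X'$ attached to $(N\gamma,N)$. The bundle $T$ has a filtration with quotients
$$(I_i/tI_{i-2})^*\otimes(I_{i-1}/I_i)\quad(1\le i\le2m),\qquad E^*\otimes(I_{2m}/t^m\Lambda_0).$$
The codimension of $Z_j$ is the sum of the codimensions of the flag-preserving maps in the corresponding Hom spaces at $z_j$. All these Euler characteristics and codimensions are multiplied by $N^2$ under $N$-fold sums. Therefore $\chi(T_{\sigma'})=N^2H$, and $\cJ'$ has dimension $\dim X'+N^2H$ at $(x',\sigma')$ by Lemma \ref{lem:smooth}.

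On the other hand, the fibre of $\cJ'$ over $x'$ injects into $H^0(\cH_{x'})=H^0(\cH_x)^{\oplus N^2}$, which has dimension $N^2H$. So the component through $(x',\sigma')$ dominates $X'$, with general fibre of dimension $N^2H$. The fibre over any $x''\in X'$ injects into $H^0(\cH_{x''})$, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sat}]
(1) Take $m>Nk$, and combine Lemma \ref{lem:hom} with Proposition \ref{prop:homog}.

(2) Write $\Sigma=\Sigma(r,n)$. Choose $z$ so general that $\dim(A(\lambda)\cap\ker T_z^\ell)$ is as small as possible for all $\lambda$ and $\ell$. Let $\Gamma$ be the set of $(\lambda,\ell)$, including $(0,0)$, for which $V_z(\lambda,\ell)$ contains an element with $\deg_zs=\ell$. It is a semigroup.

Take finitely many homogeneous generators in Theorem \ref{thm:fg}. If $s\in V_z(\lambda,\ell)$ has $\deg_zs=\ell$, then so does some monomial in the generators of the same weight and level. Every factor of that monomial has $\deg_z$ equal to its level. So $\Gamma$ is finitely generated, and it spans a rational polyhedral cone $\mathcal C$.

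We claim that $\Sigma\subseteq\Gamma$. Suppose that $(\lambda,\ell)\notin\Gamma$. Then $T_z^\ell$ kills $V_z(\lambda,\ell)$. By the choice of $z$, the operator $T_y^\ell$ kills $V_y(\lambda,\ell)$ for every $y$. Let $s(y)\in V_y(\lambda,\ell)$ be a local holomorphic section. Differentiating $T_y^\ell s=0$ with respect to $y_j$ and applying $T_y$, we obtain
$$T_y^{\ell+1}\partial_js=-\ell\,e^{(j)}T_y^\ell s=0.$$
So the subbundle formed by the $V_y(\lambda,\ell)$ is closed under differentiation. It is therefore constant, and $\DD(\lambda,\ell)=0$. This proves the claim.

Next, $\Sigma+\Gamma\subseteq\Sigma$. Indeed, let $s\in V_z(\lambda,\ell)$ have $\deg s>\ell$, and let $s'\in V_z(\lambda',\ell')$ have $\deg_zs'=\ell'$. Then $ss'\in V_z(\lambda+\lambda',\ell+\ell')$ and $\deg ss'>\ell+\ell'$, so Lemma \ref{lem:fixed} applies. In particular, $\Sigma$ is closed under addition.

Now let $\xi\in\Pi(r,n)\cap\mathcal C$, and suppose that the smallest face of $\mathcal C$ containing $\xi$ contains some $\eta\in\Sigma$. For large $N$ we have $N\xi-\eta\in\mathcal C$, so $N'(N\xi-\eta)\in\Gamma$ for some $N'\ge1$. Adding $N'\eta$ gives $N'N\xi\in\Sigma$, and $\xi\in\Sigma$ by (1). Thus $\Sigma$ consists of the points of $\Pi(r,n)\cap\mathcal C$ that lie on no face disjoint from $\Sigma$. Let the $f_a$ define $\mathcal C$. For each face disjoint from $\Sigma$, let $g_b$ be an integral form that is non-negative on $\mathcal C$ and cuts out that face. These forms have the required property.
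\end{proof}

\section{Inequalities of Horn type}\label{sec:horn}

We keep $\gamma=(\lambda,\ell,k)$ with $\varepsilon(\gamma)=0$. For a filtration by subbundles
$$E=E_0\supseteq E_1\supseteq\dots\supseteq E_{2m+1}=0,$$
define
$$w(E_\bullet)=\sum_{i=0}^{2m-1}\chi(E/E_{i+1},G_i),$$
where the $G_i$ are taken with $N=1$. Let $\gamma^p$ be the type of $E_p/E_{p+1}$, and let $k_p$ be its last entry. By \eqref{eq:chiG}, we have $\sum_{i<p}\chi(E_p/E_{p+1},G_i)=\kappa_p(\gamma^p)-k_p$. Also $\sum_{i<2m}\chi(E,G_i)=m\,\varepsilon(\gamma)=0$. Hence
\begin{equation}\label{eq:w}
w(E_\bullet)=k-\sum_{p=0}^{2m}\kappa_p(\gamma^p).
\end{equation}

\begin{lemma}\label{lem:lower}
If $E$ is general, then $w(E_\bullet)\le\mu$ for every filtration $E_\bullet$.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_n\in P$ and $x=(1,h_j)_j$. Let $\cH'\subseteq\cH_x$ be the subsheaf of maps $f$ with $f(E_i)\subseteq\cO\otimes\Lambda_i$ for $1\le i\le2m$, and filter it by the $\Lambda_i$. Near $z_j$, choose a frame of $E$ adapted to both $E_\bullet$ and $E_{j,\bullet}$. Choose also a $\CC$-basis of $W$ adapted to both $\Lambda_\bullet$ and $h_j^{-1}F$. In these bases one sees that the graded pieces of $\cH'$ are the sheaves $\PHom(E/E_{i+1},G_i)$. Therefore
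$$\ord_t\theta_E(g^\circ h_1,\dots,g^\circ h_n)\ge h^0(\cH_x)\ge\chi(\cH')=w(E_\bullet).$$
By Lemma \ref{lem:mult}, $k-\deg\theta_E\ge w(E_\bullet)$. For general $E$, the left side equals $\mu$ by Theorem \ref{thm:span}.
\end{proof}

The converse uses the limit $N\to\infty$, in which the image of a general map becomes negligible. This idea is due to Crawley-Boevey \cite{CB}.

\begin{lemma}\label{lem:upper}
If $E$ is general, then $w(E_\bullet)\ge\hom_m(\gamma,1)$ for some filtration $E_\bullet$.
\end{lemma}

\begin{proof}
Let $N$ be large, and choose $(x,\sigma)$ as in Lemma \ref{lem:general} for the pair $(\gamma,N)$. Write $\sigma=(I_\bullet,\phi)$. Give $E$ the flags obtained by reducing the $u_j^{-1}E_{j,\bullet}$ modulo $t$. We can choose $x$ so that these flags are general, and it suffices to find the filtration for them.

The differential of $(I_\bullet,\phi)\mapsto\phi$ embeds $T_\sigma$ in $\cH_x$. The generic fibre of the image is the space \eqref{eq:tangent}, for a normal form of $\phi$ over the function field of $\PP^1$. Let $E_i\subseteq E$ be the subbundle generically spanned by the reductions modulo $t$ of the $v_b$ with $i_b\ge i$. Let $J_i\subseteq G_i$ be the subbundle generically equal to the image of $\Ima\phi\cap\Lambda_i$. Then $\rk J_i\le\ell$. Moreover, $\deg J_i\le0$, because $G_i$ is trivial.

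Filter $T_\sigma$ by the $\Lambda_i$. The $i$-th graded piece $T_i$ is a subsheaf of $\PHom(E,G_i)$. By \eqref{eq:tangent}, its generic fibre consists of all maps that send $E_{i+1}$ into $J_i$. So restriction to $E_{i+1}$ exhibits $T_i$ as an extension of a subsheaf of full rank in $E_{i+1}^*\otimes J_i$ by a subsheaf of full rank in $\PHom(E/E_{i+1},G_i)$. Summing over $i$ and using Proposition \ref{prop:homog}, we get
\begin{equation}\label{eq:asym}
N\hom_m(\gamma,1)=\chi(T_\sigma)\le Nw(E_\bullet)+\sum_{i=0}^{2m-1}\chi(E_{i+1}^*\otimes J_i).
\end{equation}

We claim that the last sum is bounded above independently of $N$. It suffices to bound $\deg E_i$ from below. Let $K_i$ be the kernel of the map $E\otimes R\to\cO\otimes W/\Lambda_i$ induced by $\phi$. The quotient $(E\otimes R)/K_i$ embeds in a trivial bundle, so $\deg K_i\ge m\deg E$. By the normal form, the image of $K_i$ in $E$ is a subsheaf of full rank in $E_i$. The kernel of $K_i\to E$ is a subsheaf of the fixed bundle $E\otimes tR$, so its degree is bounded above. This proves the claim.

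Now divide \eqref{eq:asym} by $N$. Since $w(E_\bullet)$ and $\hom_m(\gamma,1)$ are integers, the lemma follows for $N$ large.
\end{proof}

\begin{lemma}\label{lem:unique}
The function $w$ attains its maximum at a filtration that is the only filtration of $E$ with its sequence of types.
\end{lemma}

\begin{proof}
We have $w(E_\bullet)=-\sum_i\chi(E_{i+1},G_i)$. This is bounded above, because the degrees of the subbundles of $E$ are bounded above.

Let $E^{[c]}\subseteq E$ be the subsheaf of sections whose value at each $z_j$ lies in $E_{j,c}$. For a subbundle $B\subseteq E$ and $G$ with jumps $J$, formula \eqref{eq:chi} becomes
$$-\chi(B,G)=\sum_{c\in J}\bigl(\deg(B\cap E^{[c-1]})+(n-1)\rk B\bigr).$$
On the lattice of subbundles of a vector bundle, with intersection and saturated sum as operations, rank is modular and degree is supermodular. The map $B\mapsto B\cap E^{[c]}$ is an isomorphism between the lattices of subbundles of $E$ and of $E^{[c]}$. So $w$ is supermodular, and the termwise saturated sum of two maximizing filtrations is again maximizing.

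It follows that there is a largest maximizing filtration. Any filtration with the same types is also maximizing. It is therefore contained in the largest one, and it has the same ranks, so the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:horn}]
If $k=0$, then $\lambda=0$ and both statements are false. So assume $k\ge1$, and take $m=k$.

Suppose that $\DD(\lambda,\ell)\ne0$. By \eqref{eq:mu} and Lemma \ref{lem:lower}, every filtration of a general $E$ satisfies $w(E_\bullet)<k-\ell$. By \eqref{eq:w}, this is the inequality in (2).

Suppose that $\DD(\lambda,\ell)=0$. By Lemmas \ref{lem:hom} and \ref{lem:upper}, a general $E$ has a filtration with $w(E_\bullet)\ge k-\ell$. By Lemma \ref{lem:unique}, we can choose it so that its sequence of types belongs to $\cS(\lambda,\ell)$. By \eqref{eq:w}, this sequence violates (2).
\end{proof}

\begin{remark}\label{rem:GW}
If $\ell$ divides $k$, a general $E$ is a twist of the trivial bundle. A filtration with given types is then a map from $\PP^1$ to a partial flag variety of $\CC^\ell$. The map has a given multidegree, and it sends each $z_j$ into a general translate of a given Schubert variety. So a sequence belongs to $\cS(\lambda,\ell)$ when the corresponding structure constant of small quantum cohomology equals one. Other values of $k$ reduce to this case by an elementary modification of $E$ at one extra point, as in \cite{B2}. The proof of Theorem \ref{thm:horn} also shows that, when $\DD(\lambda,\ell)\neq0$, the inequality holds for every filtration of a general $E$, whether or not it is unique.
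\end{remark}

\begin{example}
Let $r=n=4$, $\ell=3$ and $\lambda=(\omega_1,2\omega_1+\omega_3,2\omega_1+\omega_3,2\omega_1+\omega_3)$. This is the example of vanishing discussed in the introduction of \cite{BGM2}. Here $k=4$ and $k^*=6$, so the inequalities $\ell<k$ and $\ell<k^*$ both hold.

A general $E$ is $\cO^2\oplus\cO(-1)$ with a general line in each of the four fibres. Up to scalars, there is one map $E\to\cO$ that kills the lines at $z_2$, $z_3$ and $z_4$. It is surjective, and its kernel $E_1\cong\cO\oplus\cO(-1)$ has a unique subbundle $E_2\cong\cO$. The types of the successive quotients are
\begin{gather*}
\gamma^0=((\omega_1,\omega_1,\omega_1,\omega_1),1,1),\qquad\gamma^1=((0,\omega_3,\omega_3,\omega_3),1,2),\\
\gamma^2=((0,\omega_1,\omega_1,\omega_1),1,1).
\end{gather*}
We find $\kappa_0(\gamma^0)+\kappa_1(\gamma^1)+\kappa_2(\gamma^2)=1+0+2=\ell$. Hence $\DD(\lambda,3)=0$.
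\end{example}

For $r=2$, Theorem \ref{thm:horn} reduces to the criterion of \cite{BGM2}.

\begin{corollary}
Let $r=2$ and $\VV(\lambda,\ell)\ne0$. Then $\DD(\lambda,\ell)\ne0$ if and only if $2\ell<|\lambda|$.
\end{corollary}

\begin{proof}
The case $\lambda=0$ is trivial, so assume $k\ge1$. Here $\varepsilon=k-k^*$ for every type, so $\kappa_p(\gamma^p)=k_p+\lfloor p/2\rfloor\varepsilon(\gamma^p)$. Let $M$ be $\cO^2$ with general flags, and let $E$ be general. By Theorem \ref{thm:span}, the sheaf $\PHom(E,M)$ has no cohomology. It surjects onto $\PHom(B,M)$ for every subbundle $B\subseteq E$, so $\chi(B,M)\ge0$. Therefore
$$\sum_p\kappa_p(\gamma^p)=k+\sum_{q\ge1}\chi(E_{2q},M)\ge k,$$
with equality when $E_1=0$. The inequalities of Theorem \ref{thm:horn} thus reduce to $\ell<k$.
\end{proof}

\end{document}
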